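\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{hyperref}

\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\divi{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short construction of the nef reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BCE02}, Bauer, Campana, Eckl, Kebekus, Peternell, Rams,
Szemberg and Wotzlaw proved a statement of Tsuji \cite{Ts00}: a nef line
bundle $L$ on a normal projective variety determines an almost
holomorphic fibration which, at a very general point, contracts exactly
the curves of $L$-degree zero. They obtain the map, and the fact that it
is almost holomorphic, from Campana's quotient theorem for chains of
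cycles \cite{Ca81}. They then show that $L$ is numerically trivial on
the fibers. This needs a second theorem, about varieties connected by
chains of curves of degree zero, which is proved with the Chow variety,
desingularisation of surfaces and the Hodge index theorem. The later
accounts known to us, such as \cite{Am04} and \cite{CTX15}, refer to
this proof.

This note gives a direct proof, which needs no quotient theorem, no
criterion for chains, no desingularisation and no index theorem. We take
a covering family of $L$-trivial subvarieties of the largest possible
dimension. Riemann's inequality on a curve shows that, in the total
space of the family, no curve of degree zero can leave a very general
member. This one fact makes the total space birational to the given
variety, makes the resulting map almost holomorphic, and gives its
uniqueness.

The idea of using a maximal family is Tsuji's \cite{Ts00}. Eckl
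\cite{Ec04} carried it out for singular hermitian metrics on manifolds,
a setting in which the map need not be almost holomorphic.
Proposition~\ref{prop:key} below is the counterpart for nef bundles of
the Key Lemma of \cite{Ec04}, which is proved there by means of volumes
and multiplier ideals. Its surface case is
\cite[Proposition~2.5]{BCE02}, and our use of Riemann's inequality is an
elementary form of the bigness arguments for surfaces in \cite{Le15} and
\cite{Sp20}. Lemma~\ref{lem:degree} uses the same hypersurface sections
as the last step of the proof in \cite{BCE02}. What we add is the short
proof of Proposition~\ref{prop:key} in all dimensions, and the way in
which the theorem is read off from Claim~1.

\section{The nef reduction}

Varieties are reduced and irreducible, and are defined over $\mathbb C$
unless we say otherwise. A curve is a variety of dimension one. A
property holds at a \emph{very general} point if it holds outside a
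countable union of proper closed subsets. Our aim is the following
result, \cite[Theorem~2.1]{BCE02}.

\begin{theorem}\label{thm:main}
  Let $X$ be a normal projective variety and $L$ a nef line bundle on
  $X$. There is a dominant rational map $f: X \dashrightarrow Y$ to a
  normal projective variety which is almost holomorphic, has connected
  fibers, and satisfies the following.
  \begin{enumerate}
  \item Every curve in a compact fiber of dimension $\dim X-\dim Y$ has
    $L$-degree zero.
  \item If $x\in X$ is very general and $C\ni x$ is a curve which $f$
    does not contract, then $L\cdot C>0$.
  \end{enumerate}
  Any two such maps differ by a birational map between their targets.
\end{theorem}

In (2) the word ``general'' of \cite{BCE02} has to be read as ``very
general''; see Section~\ref{sec:example}. The map constructed below
satisfies (1) for the closure of every fiber. We now fix the
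terminology.

\begin{definition}
  The fibers of a dominant rational map $f: X\dashrightarrow Y$ of
  normal projective varieties are the fibers of its restriction to its
  domain of definition. The map has connected fibers if the general
  fiber is connected, and it is almost holomorphic if the general fiber
  is compact.
\end{definition}

If $f$ has connected fibers, then all fibers of its graph over $Y$ are
connected, because $Y$ is normal. A nonempty compact fiber of $f$ is
open and closed in a fiber of the graph, hence equal to it. So all
compact fibers are connected. Moreover, one such fiber, as required in
\cite{BCE02}, forces the general fiber to be compact, since the graph is
proper over $Y$.

\begin{definition}
  Given a nef line bundle $L$ on a projective variety $X$, a closed
  subset $Z\subset X$ is called null if $L\cdot C=0$ for every curve
  $C\subset Z$.
\end{definition}

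Points are null. If $p:U\to X$ is a morphism of projective varieties, we
apply the term to closed subsets $W\subset U$ with respect to $p^*L$.
Every curve in $p(W)$ is the image of a curve in $W$. So by the
projection formula, $W$ is null if and only if $p(W)$ is null.

Besides basic properties of flat morphisms and of intersection numbers,
we use four classical facts.
\begin{itemize}
\item[(A)] Two distinct closed points of a variety over a field $K$ lie
  on a curve in that variety. See \cite[\S6]{Mu70} for $K=\overline K$.
  In general, lift the points to one irreducible component over
  $\overline K$ and take the image of a curve joining them.
\item[(B)] Riemann's inequality: a divisor $D$ on a normal projective
  curve over a field satisfies $h^0(D)\geq \deg D+\chi(\mathcal O)$
  \cite[\S7.3]{Li02}.
\item[(C)] The Hilbert scheme $\Hilb(X)$ is a countable disjoint union
  of projective schemes, and the points with geometrically integral
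  fiber in the universal family form an open subset \cite[I.1.4]{Ko96},
  \cite[12.2.4]{EGA}.
\item[(D)] Zariski's main theorem: a birational morphism from a
  projective variety onto a normal variety has connected fibers, and it
  is an isomorphism over a neighbourhood of each point whose fiber is
  finite \cite[III.11]{Ha77}.
\end{itemize}

\subsection{Construction of the map}

\subsubsection{Two criteria for a subset to be null}

The first criterion will show that null subvarieties stay null when they
are deformed.

\begin{lemma}\label{lem:degree}
  Let $H$ be ample on $X$ and let $Z\subset X$ be a closed subscheme
  whose irreducible components all have dimension $d\geq1$. Then $Z$ is
  null if and only if $L\cdot H^{d-1}\cdot Z=0$.
\end{lemma}

\begin{proof}
  Let $C\subset Z$ be a curve. For large $m$, the members of $|mH|$
  containing $C$ have no base point outside $C$. Cutting $Z$ with $d-1$
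  general ones gives an effective $1$-cycle on $Z$ which has $C$ as a
  component and has $L$-degree $m^{d-1}L\cdot H^{d-1}\cdot Z$. This
  degree is zero if $Z$ is null. Conversely, if it is zero, then
  $L\cdot C=0$ because $L$ is nef.
\end{proof}

The second criterion will be used to enlarge null subvarieties.

\begin{proposition}\label{prop:key}
  Let $q:W\to B$ be a morphism from a projective variety onto a curve,
  and let $M$ be a nef line bundle on $W$. Suppose that all fibers of
  $q$ are null and that some null curve $\Gamma\subset W$ maps onto $B$.
  Then $W$ is null.
\end{proposition}

\begin{proof}
  We must show that $M\cdot C=0$ for every curve $C\neq\Gamma$ with
  $q(C)=B$. Put $K=\mathbb C(B)$. The generic points of $\Gamma$ and $C$
  are closed points of the generic fiber $W_K$, so by (A) they lie on a
  curve in $W_K$. The closure of this curve in $W$ is a surface
  containing $\Gamma$ and $C$. Replace $W$ by the normalisation of this
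  surface, $M$ by its pull-back, and $\Gamma$ and $C$ by curves mapping
  onto them.

  Now $W_K$ is a normal projective curve over $K$, on which $\Gamma$ and
  $C$ define closed points $P$ and $Q$. By (B), $h^0(mP-Q)>0$ for large
  $m$. A nonzero section is a rational function $\varphi$ on $W$ with
  $$
  \divi(\varphi)=C+E-m\Gamma+V,
  $$
  where $E$ is effective and $V$ is supported in fibers of $q$. The
  degree of $M$ on $\divi(\varphi)$, on $\Gamma$ and on $V$ is zero.
  Hence $M\cdot C+M\cdot E=0$, and both terms are nonnegative.
\end{proof}

\subsubsection{A maximal family}

Let $T$ be an irreducible component of $\Hilb(X)$, with its reduced
structure, which contains the point of a null subvariety, say of
dimension $d$. Consider the universal family $U\subset X\times T$ with
its projections
$$
\begin{CD}
  U @>{p}>> X\\
  @V{q}VV\\
  T
\end{CD}
$$
and write $U_t=q^{-1}(t)=Z_t\times\{t\}$. By (C), the subschemes $Z_t$
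are varieties for $t$ in a dense open set $T^\circ\subset T$. Since $q$
is flat, $q^{-1}(B)$ is a variety for every subvariety $B\subset T$ that
meets $T^\circ$. In particular $U$ is a variety, and every $Z_t$ has
pure dimension $d$. For $d\geq 1$, flatness also makes
$L\cdot H^{d-1}\cdot Z_t$ independent of $t$. So by
Lemma~\ref{lem:degree}, \emph{all the $Z_t$ are null.}

There are countably many such families, and each null subvariety is a
member of one of them. Call a family \emph{covering} if $p$ is
surjective; the family of points is an example. Let $N\subset X$ be the
union of the sets $p(U)$ over all families which are not covering. It is
a countable union of proper closed subsets.

From now on, fix a covering family for which $d$ is as large as
possible. Then
\begin{equation}\label{eq:max}
  \text{every null subvariety $Z\not\subset N$ has dimension at most $d$.}
\end{equation}
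Call $t\in T$ \emph{good} if $t\in T^\circ$ and $Z_t\not\subset N$.

\subsubsection{Proof of Theorem~\ref{thm:main}}

We prove three claims about the fixed family. The second and third are
consequences of the first.

\subsubsection*{Claim 1}
If $t$ is good, then every connected null closed subset of $U$ which
meets $U_t$ is contained in $U_t$.

\subsubsection*{Proof of Claim 1}
By (A) and connectedness, it suffices to treat a null curve $\Gamma$
meeting $U_t$. If $\Gamma\not\subset U_t$, then $B=q(\Gamma)$ is a curve
through $t$. The variety $W=q^{-1}(B)$ is null by
Proposition~\ref{prop:key}. So $p(W)$ is a null subvariety containing
$Z_t$, and \eqref{eq:max} gives $\dim p(W)\leq d$. This is impossible,
because $p(W)$ contains the infinitely many distinct $d$-dimensional
varieties $Z_s$ with $s\in B\cap T^\circ$. \qed

\subsubsection*{Claim 2}
The morphism $p$ is birational. A very general $x\in X$ lies on $Z_t$
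for a good $t$, and this $Z_t$ contains every null subvariety through
$x$.

\subsubsection*{Proof of Claim 2}
Choose a dense open set $U'\subset q^{-1}(T^\circ)$ on which $p$ is
flat. Let $(x,t)\in U'$ with $x\notin N$, so that $t$ is good, and let
$Z\ni x$ be a null subvariety. By going-down for flat morphisms, $Z$ is
the image of a subvariety of $U$ passing through $(x,t)$. That
subvariety is null, so it lies in $U_t$ by Claim~1. Hence
$Z\subset Z_t$.

Thus $Z_t$ is the largest null subvariety through $x$. In particular
$x$ determines the point $t$ of the Hilbert scheme. So the dominant
morphism $p|_{U'}$ has exactly one point over a very general point of
$X$, and it is therefore birational. \qed

\subsubsection*{Claim 3}
If $t$ is good, then $p$ is an isomorphism over a neighbourhood of
$Z_t$.

\subsubsection*{Proof of Claim 3}
Let $x\in Z_t$. The fiber $p^{-1}(x)$ is null and meets $U_t$. As $X$ is
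normal, it is connected by (D). By Claim~1 it lies in $U_t$, so it is
the single point $(x,t)$. Now apply (D) again. \qed

\subsubsection*{Existence}
Put $f=q\circ p^{-1}:X\dashrightarrow T$. Its graph is $U$, so its
domain of definition is the largest open set $X^0$ over which $p$ is an
isomorphism, and its fibers are the sets $Z_t\cap X^0$. By Claim~3, the
closed set $q(U\setminus p^{-1}(X^0))$ contains no good point, so it is
not all of $T$. Hence the general fiber of $f$ is a whole variety $Z_t$,
which is compact and connected.

Property (1) holds because every $Z_t$ is null. By Claim~2, a null curve
through a very general point lies in some $Z_t$ and is contracted by
$f$. Since $L$ is nef, this is property (2).

Finally, let $Y$ be the normalisation of $T$. As $X^0$ is normal,
$f|_{X^0}$ lifts to $Y$. The lift has the same domain of definition, the
same general fibers and the same contracted curves, and each of its
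fibers still lies in some $Z_t$. It is the required map.

\subsubsection*{Uniqueness}
Let $f':X\dashrightarrow Y'$ be another map as in the theorem. Let $x$
be very general, and let $Z_t$ and $F'$ be the fibers of $f$ and $f'$
through $x$. Then $F'$ is compact and connected, and it is null by (1).
So $p^{-1}(F')$ is null, and it is connected by (D). Claim~1 gives
$F'\subset Z_t$. Conversely, by (A) any other point of $Z_t$ is joined to
$x$ by a curve in $Z_t$. This curve is contracted by $f'$ because of
(2), so it lies in the closed set $F'$. Hence $F'=Z_t$.

Thus $f$ and $f'$ have the same fiber through a very general point. The
closure of the image of $(f,f')$ in $Y\times Y'$ therefore projects
generically injectively, and so birationally, onto both factors. It is
the graph of a birational map carrying $f$ to $f'$. \qed

\subsection{Real classes}

We have used $L$ only through the degrees $L\cdot C$. What matters is
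that they are nonnegative, that they satisfy the projection formula, and
that they extend to a linear form on $1$-cycles which respects algebraic
equivalence. The same proof therefore works for any class in
$H^2(X,\mathbb R)$ which is nonnegative on all curves. This includes nef
$\mathbb R$-Cartier divisors and the nef $(1,1)$-classes of
\cite[\S2.2]{BCE02}.

\section{An example}\label{sec:example}

Property (2) cannot be required on a Zariski open set. Let $X$ be the
blow-up of $\mathbb P^3$ in eight very general points and let $L=-K_X$.
By Lesieutre and Ottem \cite{LO16}, $L$ is nef and the null curves form a
countable set whose union is Zariski dense. Countably many curves cannot
contain a dense open subset of $X$, so the map $f$ is birational by (1).
Yet every dense open subset of $X$ meets a null curve which $f$ does not
contract.

\begin{thebibliography}{BCE02}

\bibitem[Am04]{Am04} F.~Ambro. The nef dimension of log minimal models.
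  arXiv:math/0411471, 2004.

\bibitem[BCE02]{BCE02} Th.~Bauer, F.~Campana, Th.~Eckl, S.~Kebekus,
  Th.~Peternell, S.~Rams, T.~Szemberg, L.~Wotzlaw. A reduction map for
  nef line bundles. In {\em Complex geometry (G\"ottingen, 2000)},
  27--36. Springer, 2002.

\bibitem[Ca81]{Ca81} F.~Campana. Cor\'eduction alg\'ebrique d'un espace
  analytique faiblement k\"ahl\'erien compact. {\em Invent. Math.},
  63:187--223, 1981.

\bibitem[CTX15]{CTX15} P.~Cascini, H.~Tanaka, C.~Xu. On base point
  freeness in positive characteristic. {\em Ann. Sci. \'Ec. Norm.
  Sup\'er.}, 48, 2015. arXiv:1305.3502.

\bibitem[Ec04]{Ec04} Th.~Eckl. Tsuji's numerical trivial fibrations.
  {\em J. Algebraic Geom.}, 13:617--639, 2004.

\bibitem[EGA]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie
  alg\'ebrique IV, troisi\`eme partie. {\em Publ. Math. IH\'ES}, 28,
  1966.

\bibitem[Ha77]{Ha77} R.~Hartshorne. {\em Algebraic geometry}. Springer,
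  1977.

\bibitem[Ko96]{Ko96} J.~Koll\'ar. {\em Rational curves on algebraic
  varieties}. Springer, 1996.

\bibitem[Le15]{Le15} B.~Lehmann. Numerical triviality and pullbacks.
  {\em J. Pure Appl. Algebra}, 219, 2015. arXiv:1109.4382.

\bibitem[Li02]{Li02} Q.~Liu. {\em Algebraic geometry and arithmetic
  curves}. Oxford University Press, 2002.

\bibitem[LO16]{LO16} J.~Lesieutre, J.C.~Ottem. Curves disjoint from a
  nef divisor. {\em Michigan Math. J.}, 65, 2016. arXiv:1410.4467.

\bibitem[Mu70]{Mu70} D.~Mumford. {\em Abelian varieties}. Oxford
  University Press, 1970.

\bibitem[Sp20]{Sp20} C.~Spicer. Higher dimensional foliated Mori theory.
  {\em Compos. Math.}, 156, 2020. arXiv:1709.06850.

\bibitem[Ts00]{Ts00} H.~Tsuji. Numerically trivial fibrations.
  arXiv:math/0001023, 2000.

\end{thebibliography}

\end{document}
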